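\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\title{A short proof of the $2j+3$-term recurrence formula\\ for exceptional orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\LL}{{\cal L}}
\newcommand{\FF}{{\cal F}}
\newcommand{\Wr}{{\rm Wr}}
\newcommand{\hP}{\widehat{P}}

\begin{document}

\maketitle

\begin{abstract}
The $2j+3$-term recurrence relation of Miki and Tsujimoto for exceptional orthogonal polynomials of types 1, 2 and 3 is derived from the product rule. The proof uses neither the orthogonality nor the completeness of these polynomials, and it needs no description of their span. The coefficients are read off from one expansion in classical polynomials.
\end{abstract}
\vskip 3mm
Keywords: exceptional orthogonal polynomials, Darboux transformation, recurrence relations
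\\[3mm]
Mathematics Subject Classification: 33C45, 33C47, 42C05

\section{Introduction}

Exceptional orthogonal polynomials (XOPs), which go back to G\'omez-Ullate, Kamran and Milson \cite{GKM}, solve a second-order differential equation as the classical orthogonal polynomials (COPs) do, but omit finitely many degrees. Longer relations then take the place of the three-term recurrence. Consider the XOPs produced by one Darboux transformation whose seed has a polynomial part $p$ of degree $j$. Sasaki, Tsujimoto and Zhedanov \cite{STZ} found a $4j+1$-term relation with multiplier $p^2$. Miki and Tsujimoto \cite{MT} shortened it to
\[
\left(\int p(x)\,dx\right)\hP_n(x)=\sum_{l=-j-1}^{j+1}\beta_{n,l}\,\hP_{n+l}(x),
\]
and proved this for all three types of seed.

The proof in \cite{MT} expands the left-hand side by completeness and shows, through integration by parts, that the distant Fourier coefficients vanish. Dur\'an \cite{Duran} reaches relations of this kind by duality with discrete Krall polynomials and a limit. The shortest argument known to us is that of G\'omez-Ullate, Kasman, Kuijlaars and Milson \cite{GKKM}, carried over to the Laguerre and Jacobi cases by Odake \cite{Odake} and summarized for one step by Horv\'ath \cite{Horvath}. It extracts a divisibility condition from the exceptional differential operator, shows by counting codimensions that this condition characterizes the span of the XOPs, and checks that the multiplier preserves it. Orthogonality then cuts off the lower terms. The recent criterion by ad-conditions \cite{BGZ} has the invariance of the span among its conditions.

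Our aim is to dispense with all of these steps. If $\FF$ denotes the Darboux operator, $P_n$ the COPs and $I=\int p\,dx$, then the product rule gives
\[
I\,\FF[P_n]=\FF[\,IP_n-p\,q_n\,],
\]
where $q_n$ is an explicit combination of $P_{n-1},P_n,P_{n+1}$. Expanding the bracket by the classical three-term recurrence yields the formula, with both ends of the sum and with its coefficients. Only the two lowest relations of type 3 need a few further lines.

The idea behind this identity is due to Reach \cite{Reach}, who generated higher-order recursions by Darboux transformations long before XOPs were defined. It is the one-step case of his Wronskian lemma (see \S 5), and we claim no novelty for it. What we add is a single choice of $q_n$ serving every family and type, and the treatment of the two lowest relations, which together give the whole theorem of \cite{MT}.

In \S 2 we fix the definitions. The complete proof is in \S 3. In \S 4 we list $q_n$ for the Hermite, Laguerre and Jacobi cases and work out two examples, and \S 5 contains some final comments.

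\section{The exceptional orthogonal polynomials}

We recall the setting of \cite{MT}, writing the gauge factors by means of partial fractions instead of contour integrals.

\subsection{Classical orthogonal polynomials}
Let $\partial=d/dx$ and
\[
\LL=A\partial^2+B\partial=w^{-1}\partial\,Aw\,\partial,\qquad \deg A\le 2,\quad \deg B=1,\quad (Aw)'=Bw .
\]
The COPs satisfy $\LL[P_n]=\lambda_nP_n$ with $\deg P_n=n$ and $P_0=1$. Put
\[
V_n^d={\rm span}\{P_m \mid m\ge 0,\ |m-n|\le d\}.
\]
Each $V_n^d$ is invariant under $\LL$. By the three-term recurrence relation,
\begin{equation}\label{band}
f\,V_n^d\subset V_n^{d+e}\qquad\text{for every polynomial $f$ of degree at most $e$.}
\end{equation}

\subsection{Quasi-polynomial eigenfunctions}
A gauge factor $\xi$ and its dual $\xi^*=1/(w\xi)$ come from a splitting
\begin{equation}\label{split}
-\frac{w'}{w}=\frac{A'-B}{A}=\eta+\eta^*,\qquad \eta=\frac{\xi'}{\xi},\quad \eta^*=\frac{(\xi^*)'}{\xi^*}.
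\end{equation}
The type $\rho$ specifies the splitting and a polynomial $A_\rho$.
\begin{itemize}
\item ($\rho={\rm I,II}$) Here $A=a_0(x-a_1)(x-a_2)$ with $a_1\ne a_2$, or $A=a_0(x-a_1)$. Accordingly
\[
\frac{A'-B}{A}=\frac{c_1}{x-a_1}+\frac{c_2}{x-a_2}\qquad\text{or}\qquad \frac{A'-B}{A}=\frac{c_1}{x-a_1}+c_2 .
\]
One of the two terms is $\eta$ and the other is $\eta^*$. The denominator of $\eta$ is $A_\rho$, with $A_\rho=1$ when $\eta=c_2$.
\item ($\rho={\rm III}$) Here $\xi=1/w$, $\eta^*=0$ and $A_\rho=A$.
\end{itemize}
In every case $A\eta^*$ is a polynomial of degree at most 1, and $A\eta\eta^*$ is a constant ($a_0c_1c_2$ or $0$). Hence
\[
\mu=(A\eta^*)'-A\eta\eta^*
\]
is a constant. A seed is a function $\phi=\xi p$, where $p$ is a polynomial of degree $j$, such that $\LL[\phi]=\lambda\phi$ for some constant $\lambda$.

\subsection{Darboux transformations}
The seed defines the operator
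\begin{equation}\label{F}
\FF[y]=\frac{A_\rho}{\xi}\,\Wr[\phi,y]=A_\rho\,(py'-p'y-\eta py),
\end{equation}
which maps polynomials to polynomials. The $X_j$-OPs are
\[
\begin{array}{lll}
\hP_n=\FF[P_n] & (n\ge 0) & \text{for }\rho={\rm I,II},\\[1mm]
\hP_0=1,\quad \hP_{n+j+1}=\FF[P_n] & (n\ge 0) & \text{for }\rho={\rm III},
\end{array}
\]
and $\hP_m=0$ for all other integers $m$.

It is assumed throughout \cite{MT} that the eigenvalues of the polynomial and quasi-polynomial eigenfunctions are mutually distinct. We need only
\begin{equation}\label{hyp}
\begin{array}{ll}
\lambda_n\ne\mu\quad (n\ge 0) & \text{for }\rho={\rm I,II},\\[1mm]
\lambda_n\ne\mu\quad (n\ge 1),\qquad \lambda_k\ne\lambda\quad(0\le k\le j+1) & \text{for }\rho={\rm III}.
\end{array}
\end{equation}
This is part of that assumption: \eqref{factor} below shows that $\mu$ is the eigenvalue of $\xi^*$, and $\xi^*=P_0$ for type 3.

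\section{Recurrence relation for XOPs}

\begin{thm}[{\cite[Theorem 3.1]{MT}}]\label{main}
Let $\rho\in\{{\rm I,II,III}\}$, and let $I$ be any antiderivative of $p$. For every $n$ with $\hP_n\ne0$ there are constants $\beta_{n,l}$ such that
\begin{equation}\label{rec}
I\,\hP_n=\sum_{l=-j-1}^{j+1}\beta_{n,l}\,\hP_{n+l}.
\end{equation}
\end{thm}

The proof rests on one fact about the COPs.

\begin{lmm}\label{lem}
If $\lambda_n\ne\mu$, then
\[
q_n=\frac{AP_n'-A\eta^*P_n}{\lambda_n-\mu}
\]
belongs to $V_n^1$ and satisfies $q_n'-\eta q_n=P_n$.
\end{lmm}

\begin{proof}
Both $A\eta^*P_n$ and $2AP_n'=(\LL-\lambda_n)[xP_n]-BP_n$ lie in $V_n^1$ by \eqref{band}. By \eqref{split},
\begin{equation}\label{factor}
(\partial-\eta)[Ay'-A\eta^*y]=Ay''+(A'-A\eta-A\eta^*)y'-\mu y=(\LL-\mu)[y],
\end{equation}
and we take $y=P_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda_n\ne\mu$. The product rule applied to \eqref{F} gives
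\begin{align*}
\FF[IP_n]&=I\,\FF[P_n]+A_\rho\,p^2P_n,\\
\FF[p\,q_n]&=A_\rho\,p^2(q_n'-\eta q_n)=A_\rho\,p^2P_n .
\end{align*}
Subtracting, we obtain
\begin{equation}\label{key}
I\,\FF[P_n]=\FF[\,IP_n-p\,q_n\,].
\end{equation}
Since $\deg I=j+1$, $\deg p=j$ and $q_n\in V_n^1$, the polynomial $IP_n-p\,q_n$ lies in $V_n^{j+1}$ by \eqref{band}. So \eqref{key} expresses $I\,\FF[P_n]$ through the $\FF[P_m]$ with $|m-n|\le j+1$. By \eqref{hyp}, this proves \eqref{rec} in all cases except $\rho={\rm III}$, $n\in\{0,j+1\}$.

In these two cases $\FF[y]=Aw(\phi y'-\phi'y)$, whose derivative is $w(\phi\,\LL[y]-y\,\LL[\phi])=p\,(\LL-\lambda)[y]$. Thus
\begin{equation}\label{der}
\hP_{k+j+1}'=(\lambda_k-\lambda)\,p\,P_k\qquad(k\ge0).
\end{equation}
In particular $\hP_n$ has degree $n$ and $p$ divides $\hP_n'$. Hence $(I\hP_n)'=p\hP_n+I\hP_n'$ is $p$ times a polynomial of degree at most $n$, say $\sum_{k=0}^nd_kP_k$. Integrating by means of \eqref{der}, we find
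\[
I\hP_n={\rm const}\cdot\hP_0+\sum_{k=0}^n\frac{d_k}{\lambda_k-\lambda}\,\hP_{k+j+1}.
\]
This has the form \eqref{rec}, because $n-j-1\le0$.
\end{proof}

\begin{rem}
The derivation of \eqref{key} does not use the equation $\LL[\phi]=\lambda\phi$. For types 1 and 2 the theorem therefore holds when $p$ is an arbitrary polynomial of degree $j$. The case $k=0$ of \eqref{der} is the content of \cite[Lemma 3.3]{MT}.
\end{rem}

\section{Recurrence formulas for the classical XOPs}

By \eqref{key}, the recurrence coefficients of $I\,\FF[P_n]$ are exactly the coefficients of $IP_n-p\,q_n$ in the basis $\{P_m\}$. We now make this concrete; the proof above does not depend on this section.

Let $H_n$, $L_n^{(a)}$ and $J_n^{(a,b)}$ be the monic Hermite, Laguerre and Jacobi polynomials. Their data $(A,w)$ are $(1,e^{-x^2})$, $(x,x^ae^{-x})$ and $(1-x^2,(1-x)^a(1+x)^b)$. With the standard differentiation formulas \cite{KLS}, Lemma \ref{lem} gives the following table, in which $n\ge1$ for type 3.
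\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{ll|c|c|c|c}
 & \rho & \xi & A\eta^* & \mu-\lambda_n & q_n\\ \hline
\text{Hermite} & {\rm III} & e^{x^2} & 0 & 2n & -H_{n-1}/2\\ \hline
\text{Laguerre} & {\rm I} & e^x & -a & n+a & -L_n^{(a-1)}\\
 & {\rm II} & x^{-a} & x & n+a+1 & xL_n^{(a+1)}/(n+a+1)\\
 & {\rm III} & 1/w & 0 & n & -xL_{n-1}^{(a+1)}\\ \hline
\text{Jacobi} & {\rm I} & (1+x)^{-b} & a(x+1) & (n+a)(n+b+1) & (x+1)J_n^{(a-1,b+1)}/(n+b+1)\\
 & {\rm II} & (1-x)^{-a} & b(x-1) & (n+b)(n+a+1) & (x-1)J_n^{(a+1,b-1)}/(n+a+1)\\
 & {\rm III} & 1/w & 0 & n(n+a+b+1) & (x^2-1)J_{n-1}^{(a+1,b+1)}/(n+a+b+1)
\end{array}
\]
In the orthogonality range $a,b>-1$, the conditions on $\mu$ in \eqref{hyp} can thus fail only for types 1 and 2 with $a=0$ or $b=0$. For those values $A$ and $B-A'$ have a common root, and \cite{MT} does not define these two types.

\paragraph{$X_j$-Hermite polynomials}
For $j=2$ take $p=x^2+1/2$ and $3I=x^3+3x/2$. From $xH_n=H_{n+1}+\frac n2H_{n-1}$ we get, for $n\ge1$,
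\[
3(IH_n-p\,q_n)=H_{n+3}+(n+3)\left(\frac32H_{n+1}+\frac{3n}{4}H_{n-1}+\frac{(n-1)(n-2)}{8}H_{n-3}\right).
\]
Applying $\FF$ and writing $N=n+3$ gives
\[
\left(x^3+\frac32x\right)\hP_N=\hP_{N+3}+\frac32N\hP_{N+1}+\frac34N(N-3)\hP_{N-1}+\frac18N(N-4)(N-5)\hP_{N-3},
\]
in agreement with \cite[\S4]{MT}.

\paragraph{$X_j$-Laguerre polynomials}
For type 1 and $j=1$ take $p=x+a+1$ and $2I=x^2+2(a+1)x+a(a+1)$. Write $L_n=L_n^{(a)}$. Then $q_n=-L_n-nL_{n-1}$ and $xL_n=L_{n+1}+(2n+a+1)L_n+n(n+a)L_{n-1}$, so that
\begin{align*}
2(IL_n-p\,q_n)=L_{n+2}+(n+a+2)\bigl(&4L_{n+1}+2(3n+2a+2)L_n\\
&+4n(n+a)L_{n-1}+n(n-1)(n+a-1)L_{n-2}\bigr).
\end{align*}
Replacing each $L_m$ on the right by $\hP_m$ gives $2I\hP_n$, which is the corresponding five-term relation of \cite[\S4]{MT}.

\section{Concluding Remarks}

We have obtained the $2j+3$-term relation as the image under $\FF$ of an expansion in COPs. The exceptional operator, its weight and the backward Darboux operator never enter, and multiple zeros of $p$ need no separate discussion (compare \cite[\S2.3]{Odake}).

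The lemma of Reach \cite{Reach} referred to in \S 1 reads, for one step,
\[
\left(\int f_0f_1\,dx\right)\Wr[f_1,f_2]=\Wr\left[f_1,\ f_2\int f_0f_1\,dx-f_1\int f_0f_2\,dx\right].
\]
A discrete version is used for Krall polynomials in \cite{Iliev}, and Gr\"unbaum \cite{Grunbaum} has recently drawn attention to Reach's paper in connection with XOPs. Our \eqref{key} is the case $f_0=1/\xi$, $f_1=\phi$, $f_2=P_n$. Lemma \ref{lem}, which combines the classical structure relation for $AP_n'$ with the classical factorization of $\LL$, evaluates the last integral as $q_n/\xi$. Reach also treats classical examples, and we make no claim of priority for individual rows of the table in \S4.

Like the theorem of \cite{MT}, our proof concerns a single Darboux step. For several steps we refer to \cite{Duran,GKKM,Odake}.

\end{document}
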